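\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Eq{\mathsf{Eq}}
\newcommand\Move{\mathsf{Move}}
\newcommand\Link{\mathsf{Link}}
\newcommand\Tile{\mathsf{Tile}}
\newcommand\adr{\mathsf{adr}}
\newcommand\prog{\mathsf{prog}}
\newcommand\prt{\mathsf{par}}
\newcommand\side{\mathsf{side}}

\begin{document}

\title[Dominoes on self-similar graphs]{Dominoes and matching rules on self-similar graphs without local cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}

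\begin{abstract}
  We prove that the domino problem is undecidable on every Schreier graph of a finitely generated, contracting, self-replicating group whose limit orbispace has no local cut point. This confirms, for all such groups, Bartholdi's conjecture that decidability requires a finitely ramified limit space.

  The same construction extends Mozes's theorem to these graphs: the colourings generated by a substitution are exactly the projections of the tilings by some finite tileset. No coordinates or embedding of the graph are needed.

  The results apply to the iterated monodromy groups of post-critically finite rational maps whose Julia set is the sphere, and of hyperbolic ones whose Julia set is a Sierpi\'nski carpet. For polynomials, the domino problem is known to be decidable.
\end{abstract}
\maketitle

\section{Introduction}
A self-similar group $G=\langle S\rangle$ acts on the space $\Sigma^\omega$ of right-infinite words. Each orbit $\xi\cdot G$ is the vertex set of a \emph{Schreier graph} $\Gamma_\xi$, with an edge labeled $s$ from $y$ to $y\cdot s$ for every $s\in S$. When $G$ is contracting, these graphs are discrete models of a compact fractal, the \emph{limit space} of $G$. Julia sets of post-critically finite rational maps arise in this way~\cite{nekrashevych}.

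If $G$ is generated by bounded automata, then its limit space is \emph{finitely ramified}: it can be cut into arbitrarily small pieces by removing finitely many points~\cite{bondarenko-n}. Much is then decidable. Bartholdi proves in~\cite{bartholdi:actions} that the orbit relation of a bounded action is effectively $\omega$-regular, and in~\cite{bartholdi:domino} that the Schreier graphs have decidable monadic second-order theory. In particular their \emph{domino problem} is decidable. An instance of this problem is a \emph{tileset}, namely a finite set $K$ of colours with a subset $\Theta\subseteq K\times S\times K$. The question is whether there is a \emph{tiling}: a map $\tau\colon\Gamma_\xi\to K$ with $(\tau(y),s,\tau(y\cdot s))\in\Theta$ for all $y$ and $s$.

Is finite ramification the only source of decidability? It is conjectured in~\cite{bartholdi:domino} that it is: for a contracting group, the domino problem should be decidable on all Schreier graphs if and only if the monadic second-order theory is, if and only if the limit space is finitely ramified. To our knowledge, undecidability has been proven only for graphs that come with explicit coordinates or a product structure, from which a square grid can be extracted. We prove it from a topological hypothesis alone.

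\begin{mainthm}[see Theorem~\ref{thm:main}]\label{thm:A}
  Let $G$ be a finitely generated, contracting, self-replicating group whose limit orbispace has no local cut point. Then the domino problem is undecidable on $\Gamma_\xi$, for every $\xi\in\Sigma^\omega$.

  The same holds for the orbits of every finitely generated group of homeomorphisms of $\Sigma^\omega$ that contains $G$.
\end{mainthm}

Local cut points are taken in the charts of the orbispace, see~\S\ref{ss:limit}. If there are no singular points, they are the local cut points of the limit space itself.

The reason behind Theorem~\ref{thm:A} is that local rules can enforce the self-similar structure of $\Gamma_\xi$ at all scales. A \emph{substitution} is a map $\phi\colon\Sigma\times\mathcal A\to\mathcal A$, for a finite set $\mathcal A$. A colouring of $\Gamma_\xi$ by $\mathcal A$ is \emph{substitutive} if it can be desubstituted arbitrarily many times, see~\S\ref{ss:subst}. For the odometer, these colourings form the substitutional subshifts of constant length considered in~\cite{bartholdi:actions}. Such subshifts are not sofic in general. Without local cut points, they always are:

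\begin{mainthm}[see Theorem~\ref{thm:main}]\label{thm:B}
  Let $G$ be as in Theorem~\ref{thm:A}, and let $\phi$ be a substitution. There are a tileset and a map from its colours to $\mathcal A$ such that, on every $\Gamma_\xi$, the images of the tilings are exactly the substitutive colourings. This tileset is aperiodic: no tiling factors through a finite $G$-set.
\end{mainthm}

For $G=\Z^2$ this is Mozes's theorem~\cite{mozes} on square substitutions. In complex dynamics we obtain:

\begin{maincor}[see \S\ref{ss:cx}]\label{cor:C}
  Let $f$ be a post-critically finite rational map. Assume that its Julia set is the sphere, or that $f$ is hyperbolic and its Julia set is a Sierpi\'nski carpet. Then Theorems~\ref{thm:A} and~\ref{thm:B} apply to the iterated monodromy group of $f$.
\end{maincor}

The proof has three steps.
\begin{enumerate}
\item Tiles cannot read the word in $\Sigma^\omega$ at which they sit, nor can they check that a path closes up. We show in~\S\ref{s:addresses} that every sufficiently long, locally consistent guess of these words induces a genuine decomposition of the graph into blocks.
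\item There are no straight lines along which to send signals. In~\S\ref{s:brambles} we replace them by a family of connected sets that meet pairwise, but of which only a small fraction passes through any given vertex. This is the only place where the absence of local cut points is used.
\item In~\S\ref{s:rule} we spread the data of one tile over such a family. Blocks of tiles then simulate the same tileset, while a Wang tileset that they carry along is replaced by its $2\times2$ blocks.
\end{enumerate}

We do not prove the whole conjecture. It remains open for limit spaces that have local cut points without being finitely ramified, except as covered by the second part of Theorem~\ref{thm:A} and by earlier examples; see~\S\ref{ss:open}.

\subsection{Earlier work}
Berger~\cite{berger} proved that the domino problem is undecidable on $\Z^2$, and we reduce from his theorem. The enforcement of substitutions by local rules goes back to Robinson~\cite{robinson} and Mozes~\cite{mozes}. Goodman-Strauss~\cite{goodman-strauss} extended it to substitution tilings of Euclidean space.

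The closest results are those of Barbieri and Sablik~\cite{barbieri-sablik} and of Bartholdi~\cite{bartholdi:domino}. The former treat self-similar subsets of $\Z^d$ that contain grids. The latter treats such subsets with an ``isthmus'', as well as the long range graph. He also observes, following Jeandel~\cite{jeandel}, that suitable direct products inside $G$ force undecidability.

The idea of a tileset that simulates itself by storing its own program is taken from Durand, Romashchenko and Shen~\cite{drs}. Their construction runs a Turing machine inside square blocks and uses Kleene's recursion theorem. Ours is a finite table, and closes up by a counting argument. The families of~\S\ref{s:brambles} are a variant of the brambles of Seymour and Thomas~\cite{seymour-thomas}. That spaces without local cut points contain many disjoint arcs is classical, and underlies for instance Mackay's work on conformal dimension~\cite{mackay}.

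\section{Self-similar groups and their graphs}
We follow~\cite{nekrashevych}, but let groups act on the right as in~\cite{bartholdi:actions}. The alphabet $\Sigma$ is finite with at least two letters, and $\xi|_k$ is the prefix of length $k$ of a word $\xi$.

A group $G$ of automorphisms of the rooted tree $\Sigma^*$ is \emph{self-similar} if for all $g\in G$ and $u\in\Sigma^*$ there is a \emph{state} $g@u\in G$ with
\[(uw)\cdot g=(u\cdot g)\,(w\cdot(g@u))\quad\text{for all }w\in\Sigma^*.\]
It is \emph{contracting} if there is a finite set $\mathscr N\subseteq G$ such that, for every $g\in G$, we have $g@u\in\mathscr N$ for all long enough $u$. The least such set is the \emph{nucleus}. Every element then has finitely many states.

The group is \emph{self-replicating} if for all $u,v\in\Sigma$ and $h\in G$ there is $g\in G$ with $u\cdot g=v$ and $g@u=h$. By induction the same then holds for all $u,v\in\Sigma^k$. In particular $G$ is transitive on every $\Sigma^k$.

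\emph{From now on $G$ is finitely generated, contracting and self-replicating, and $S$ is a finite symmetric generating set containing $1$ and the nucleus.}

\subsection{Substitutions}\label{ss:subst}
For a $G$-set $Y$, let $\Sigma^k\otimes Y$ be the set $\Sigma^k\times Y$ with the action
\[(u,y)\cdot g=(u\cdot g,\;y\cdot(g@u)).\]
Thus $\Sigma^k\otimes(\Sigma^\ell\otimes Y)=\Sigma^{k+\ell}\otimes Y$. Since $G$ is self-replicating, we have
\begin{equation}\label{eq:orbit}
  \Gamma_{u\xi}\cong\Sigma^k\otimes\Gamma_\xi\qquad\text{for }u\in\Sigma^k,\ \xi\in\Sigma^\omega.
\end{equation}

A substitution $\phi\colon\Sigma\times\mathcal A\to\mathcal A$ extends to words by $\phi(uv,a)=\phi(u,\phi(v,a))$. A colouring $c\colon Y\to\mathcal A$ then yields the colouring $\phi^kc\colon(u,y)\mapsto\phi(u,c(y))$ of $\Sigma^k\otimes Y$.

\begin{defn}
  A colouring $c\colon Y\to\mathcal A$ is \emph{substitutive} if, for every $k$, there are a $G$-set $Y_k$, a colouring $c_k$ of $Y_k$, and an isomorphism $Y\cong\Sigma^k\otimes Y_k$ under which $c=\phi^kc_k$.
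\end{defn}

\subsection{Local rules}\label{ss:rules}
A \emph{local rule} consists of a finite set $V$ and a set of \emph{allowed} maps $S\to V$. A map $x\colon Y\to V$ obeys it if $s\mapsto x(y\cdot s)$ is allowed for every $y\in Y$.

A local rule is a tileset in disguise. Take the allowed maps as colours, and put $(\beta,s,\beta')$ in $\Theta$ if $\beta(s)=\beta'(1)$. Tilings then correspond bijectively to maps obeying the rule. A similar recoding converts conditions on any finite set of group elements into a tileset on any generating set; see the pattern formulation in~\cite[\S2]{bartholdi:domino}. Our choice of $S$ is therefore harmless.

\subsection{The limit space}\label{ss:limit}
View the nucleus as an automaton, with an edge from $s$ to $s@\sigma$ that reads $\sigma$ and writes $\sigma\cdot s$. The \emph{limit $G$-space} $\mathcal X$ is the quotient of $\Sigma^{-\omega}\times G$ in which $(w,g)$ is identified with $(w',g')$ whenever some left-infinite path in the nucleus reads $w$, writes $w'$, and ends at $g^{-1}g'$. The group $G$ acts on $\mathcal X$ on the left, through the second coordinate.

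We use the following facts from~\cite[\S\S3.1--3.5]{nekrashevych}. The space $\mathcal X$ is locally compact and metrizable, and the action of $G$ on it is proper and cocompact. Under our standing assumptions, $\mathcal X$ is connected and locally connected. It follows that its connected open subsets are arcwise connected.

The \emph{limit space} is $\mathcal J=G\backslash\mathcal X$, and its orbispace structure is given by the chart $\mathcal X$. A \emph{local cut point} is a point $\zeta$ with a connected open neighbourhood $U$ such that $U\setminus\{\zeta\}$ is disconnected. We say that \emph{the limit orbispace has no local cut point} if $\mathcal X$ has none. If $G$ acts freely on $\mathcal X$, then $\mathcal X\to\mathcal J$ is a covering, and the condition just says that $\mathcal J$ has none.

Let $\Delta_m$ be the graph of the $G$-set $\Sigma^m\otimes G$, with edges given by $S$. The group $G$ acts on it on the left, by $h(u,g)=(u,hg)$. The \emph{cell} $T_{u,g}$ of a vertex $(u,g)\in\Delta_m$ is the image of $\Sigma^{-\omega}u\times\{g\}$ in $\mathcal X$. We write $T$ for the image of $\Sigma^{-\omega}\times\{1\}$. Directly from the definitions:
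\begin{itemize}
\item the cells of level $m$ are compact and cover $\mathcal X$, and $T_{u,hg}=hT_{u,g}\subseteq hgT$;
\item for fixed $g$, the largest diameter of a cell $T_{u,g}$ with $u\in\Sigma^m$ tends to $0$ as $m\to\infty$;
\item if two cells of level $m$ intersect, then the corresponding vertices of $\Delta_m$ are equal or adjacent.
\end{itemize}

\section{Addresses}\label{s:addresses}
A local rule can force an equivariant map $Y\to\Sigma^\ell$, which we think of as a guess of the first $\ell$ letters of each vertex. It cannot force the guess to be correct. We show that this does not matter.

For $v\in\Sigma^*$, let $K_v=\{g\in G\mid v\cdot g=v,\ g@v=1\}$ be the pointwise stabilizer of the cylinder $v\Sigma^\omega$. For $\xi\in\Sigma^\omega$, let $G^\circ_\xi=\bigcup_kK_{\xi|_k}$ be the group of elements that fix a neighbourhood of $\xi$ pointwise.

\begin{defn}
  A $G$-set is \emph{tame} if it is non-empty and the stabilizer of each of its points contains $G_\xi^\circ$ for some $\xi\in\Sigma^\omega$, which may depend on the point.
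\end{defn}

Every $\Gamma_\xi$ is tame, and so is every quotient of a tame $G$-set.

\begin{lem}\label{lem:continuous}
  For every $\ell$ there is $k$ such that, for all $\xi\in\Sigma^\omega$, the groups $G^\circ_\xi$ and $K_{\xi|_k}$ have the same image in $\Sym(\Sigma^\ell)$.
\end{lem}
\begin{proof}
  The groups $K_v$ with $v\in\Sigma^k$ are conjugate in $G$, so the order of their image depends only on $k$. This order is non-decreasing in $k$ and bounded, hence eventually constant.
\end{proof}

\begin{lem}\label{lem:haar}
  If $G^\circ_\xi$ fixes $\eta\in\Sigma^\omega$, then $G^\circ_\eta\le G^\circ_\xi$.
\end{lem}
\begin{proof}
  Let $\mu$ be the uniform measure on $\Sigma^\omega$, and consider $g\in G$. We first check that $\Fix(g)$ and its interior have the same measure. Choose $b$ such that every non-trivial state of $g$ moves some word of length $b$. Then at most $(\#\Sigma^b-1)^k$ words of length $kb$ are fixed by $g$ with a non-trivial state. Every non-interior point of $\Fix(g)$ begins with such a word, for all $k$, so these points form a null set.

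  Let $\overline G$ be the closure of $G$ in the automorphism group of the tree. For $h\in G$, the group $G^\circ_{\xi\cdot h}$ fixes $\eta\cdot h$. By Lemma~\ref{lem:continuous}, the condition that $G^\circ_{\xi\cdot h}$ fixes $(\eta\cdot h)|_\ell$ depends only on the action of $h$ on finitely many levels. Hence $G^\circ_{\xi\cdot h}$ fixes $\eta\cdot h$ for all $h\in\overline G$.

  Choose $h\in\overline G$ according to Haar measure. Both $\xi\cdot h$ and $\eta\cdot h$ have law $\mu$. By the previous paragraph, the event that $\xi\cdot h$ is interior to $\Fix(g)$ is contained in the event $\eta\cdot h\in\Fix(g)$. These events have the same probability. Therefore, almost surely,
  \begin{equation}\label{eq:as}
    \eta\cdot h\in\Fix(g)\quad\Longrightarrow\quad\xi\cdot h\in\Fix(g).
  \end{equation}

  Now let $g\in K_v$ for a prefix $v$ of $\eta$, and let $L$ be the stabilizer of $v$ in $\overline G$, an open subgroup. The premise of~\eqref{eq:as} holds for all $h\in L$. The conclusion therefore holds for almost all $h\in L$, and for all $h\in L$ because it is a closed condition. So $g$ fixes $\xi\cdot L$ pointwise. Since $\overline G$ is transitive on $\Sigma^\omega$, the group $L$ has finitely many orbits, and they are compact, hence open. Thus $g\in G^\circ_\xi$.
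\end{proof}

\begin{prop}\label{prop:address}
  For every $m$ there is $m'\ge m$ with the following property. If $Y$ is tame and $\lambda\colon Y\to\Sigma^{m'}$ is equivariant, then there are a tame $G$-set $Y'$ and an isomorphism $Y\cong\Sigma^m\otimes Y'$ whose first coordinate is $y\mapsto\lambda(y)|_m$.
\end{prop}
\begin{proof}
  For $\ell\ge m$, let $\Phi_\ell(\xi)\subseteq\Sigma^m$ be the set of prefixes of those words in $\Sigma^\ell$ that are fixed by $G^\circ_\xi$. Its cardinality is constant on $G$-orbits. By Lemma~\ref{lem:continuous} it depends only on a prefix of $\xi$ of bounded length. It is therefore independent of $\xi$. The sets $\Phi_\ell(\xi)$ decrease with $\ell$, so there is $m'$ such that $\Phi_\ell(\xi)=\Phi_{m'}(\xi)$ for all $\ell\ge m'$ and all $\xi$. By K\"onig's lemma, every word in $\Phi_{m'}(\xi)$ is then a prefix of an infinite word fixed by $G_\xi^\circ$.

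  Fix $o\in\Sigma^m$ and set $Y'=\{y\in Y\mid\lambda(y)|_m=o\}$, a non-empty set. Let $y\in Y'$ be fixed by $G^\circ_\xi$. Then $G_\xi^\circ$ fixes $\lambda(y)$, so it also fixes some infinite word $o\eta$. By Lemma~\ref{lem:haar},
  \begin{equation}\label{eq:fixes}
    G^\circ_{o\eta}\text{ fixes }y.
  \end{equation}
  In particular $K_o$ acts trivially on $Y'$.

  The map $g\mapsto g@o$ is a homomorphism from the stabilizer of $o$ onto $G$, with kernel $K_o$. It thus turns $Y'$ into a $G$-set. Every element of $G_\eta^\circ$ lifts to an element of $G^\circ_{o\eta}$, so $Y'$ is tame by~\eqref{eq:fixes}.

  For $u\in\Sigma^m$ choose $t_u\in G$ with $o\cdot t_u=u$ and $t_u@o=1$. The map $(u,y)\mapsto y\cdot t_u$ is a bijection $\Sigma^m\times Y'\to Y$, and $\lambda(y\cdot t_u)|_m=u$. It is equivariant, because $t_u\,g\,t_{u\cdot g}^{-1}$ fixes $o$ and has state $g@u$ at $o$.
\end{proof}

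\section{Brambles}\label{s:brambles}
\begin{prop}\label{prop:bramble}
  Assume that $\mathcal X$ has no local cut point. Then there is a finite set $B\subseteq G$ with the following property. For every $\epsilon>0$ there are $m,n\ge1$ and connected subsets $R_1,\dots,R_n\subseteq Z$ of $\Delta_m$ such that
  \begin{enumerate}
  \item $Z$ is connected, and $\Sigma^m\times\{1\}\subseteq Z\subseteq\Sigma^m\times B$;
  \item $R_i\cap sR_j\neq\emptyset$ for all $i,j$ and all $s\in S$;
  \item for every $u\in\Sigma^m$, at most $\epsilon n$ pairs $(i,g)$ satisfy $(u,g)\in R_i$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Choose an arc $I\subset\mathcal X$, and a relatively compact, connected, open set $U$ that contains $T$ and all the $sI$ with $s\in S$. The set $B=\{g\in G\mid gT\cap\overline U\neq\emptyset\}$ is finite because the action is proper.

  For $E\subseteq U$, let $[E]\subseteq\Delta_m$ be the set of vertices whose cell meets $E$. It is contained in $\Sigma^m\times B$. If $E$ is connected then so is $[E]$, since $E$ is covered by these finitely many closed cells. In particular $Z=[U]$ satisfies~(1), for every $m$.

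  \emph{Claim.} If $E,E'\subseteq U$ are infinite and $M\ge1$, then for all large $m$ there are $M$ disjoint paths in $Z$ from $[E]$ to $[E']$. Paths of length $0$ are allowed.

  Suppose not. By Menger's theorem, for infinitely many $m$ there is a set of fewer than $M$ vertices of $Z$ that meets every such path. Along a subsequence, the cells of these vertices converge to the points of a finite set $P\subset\mathcal X$. There is no local cut point, so the points of $P$ can be removed from $U$ one at a time without disconnecting it. Hence $U\setminus P$ contains a compact connected set $J$ that meets both $E$ and $E'$. For large $m$ in the subsequence, $[J]$ is a connected subset of $Z$ that meets $[E]$ and $[E']$ and avoids the separating set. This contradiction proves the claim.

  Choose $p$, and then $M$, so large that $\#B\cdot(1/p+p\,\#S/M)\le\epsilon$. Let $I_1,\dots,I_p$ be disjoint subarcs of $I$. Take $m$ so large that the sets $[I_a]$ are pairwise disjoint and that, for all $a,b\le p$ and $s\in S$, there are $M$ disjoint paths $\gamma^1_{a,s,b},\dots,\gamma^M_{a,s,b}$ in $Z$ from $[I_a]$ to $[sI_b]=s[I_b]$. Define $n=pM$ connected sets by
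  \[R_{a,\ell}=[I_a]\cup\bigcup_{s\in S,\ b\le p}\gamma^\ell_{a,s,b}\qquad(a\le p,\ \ell\le M).\]
  The set $R_{a,\ell}$ meets $s[I_b]\subseteq sR_{b,\ell'}$, which gives~(2). A vertex of $\Delta_m$ lies in at most one $[I_a]$, and on at most one path for each triple $(a,s,b)$. It therefore belongs to at most $M+p^2\,\#S$ of the sets $R_{a,\ell}$. Summing over $g\in B$ gives~(3).
\end{proof}

\section{A rule that simulates itself}\label{s:rule}
A \emph{Wang tileset} is a subset $W\subseteq C^4$, for a finite non-empty set $C$ of colours. The coordinates are the left, right, bottom and top sides of a tile. Let $W^{(2)}\subseteq(C^2)^4$ be the set of boundaries of correctly tiled $2\times2$ squares. Thus $((l_0,l_1),(r_0,r_1),(b_0,b_1),(t_0,t_1))$ belongs to $W^{(2)}$ if and only if there are $v_0,v_1,h_0,h_1\in C$ with
\begin{equation}\label{eq:block}
  (l_0,v_0,b_0,h_0),\ (v_0,r_0,b_1,h_1),\ (l_1,v_1,h_0,t_0),\ (v_1,r_1,h_1,t_1)\in W.
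\end{equation}
Iterating this operation gives $W^{(2^k)}$. By compactness, $W$ tiles the plane if and only if all the $W^{(2^k)}$ are non-empty.

Our main result is the following.

\begin{thm}\label{thm:main}
  Assume that $\mathcal X$ has no local cut point, and let $\phi\colon\Sigma\times\mathcal A\to\mathcal A$ be a substitution. From a Wang tileset $W$ one can compute a local rule on a finite set $V$, and a map $V\to\mathcal A$, with the following property.

  Let $Y$ be a tame $G$-set. A colouring $c\colon Y\to\mathcal A$ is the image of a map $Y\to V$ obeying the rule if and only if $c$ is substitutive and $W$ tiles the plane.
\end{thm}

In outline, every vertex has $N$ registers. One of them holds a program, which lists at most $N$ conditions on the registers of the vertex and its neighbours. If $Y=\Sigma^m\otimes Y'$, then each register and each condition of a vertex of $Y'$ is simulated along a copy of one of the sets $R_i$. Since these sets are thinly spread, the simulation itself fits into $N$ registers and $N$ conditions per vertex.

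\subsection{Constants}
Let $B$ be given by Proposition~\ref{prop:bramble}, and set
\[\kappa=\max\{4,\#B+2\},\qquad\epsilon=\frac1{2(\#S+1)(2\kappa+6)}.\]
Proposition~\ref{prop:bramble} now provides $m,n,Z,R_1,\dots,R_n$, and Proposition~\ref{prop:address} provides $m'$. Let $N\ge2(\#S+1)(\#B+6)$ be a multiple of $n$. Extend the sequence $R_1,\dots,R_n$ periodically to $R_1,\dots,R_N$. Then
\begin{equation}\label{eq:load}
  \#\{(j,g)\mid j\le N,\ (u,g)\in R_j\}\le\epsilon N\qquad\text{for all }u\in\Sigma^m.
\end{equation}
For all $j,r\le N$ and $s\in S$, fix vertices $a(j)\in R_j$ and $a(j,s,r)\in R_j\cap sR_r$.

\subsection{Programs}
The \emph{registers} are the numbers $1,\dots,N$. We give names to $\#B+6$ of them:
\[\adr,\quad\prog,\quad\prt_g\ \ (g\in B),\quad\side_1,\dots,\side_4.\]
An \emph{operand} is a pair $(s,r)$ with $s\in S$ and $r$ a register. At a vertex $y$ it will refer to register $r$ of $y\cdot s$. We abbreviate $(1,r)$ to $r$.

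A \emph{gate} is a formal expression of one of the forms
\[\Eq(p,q),\qquad\Move_s(p,q)\ \ (s\in S),\qquad\Link(p,q,(q_g)_{g\in B}),\qquad\Tile(p_1,p_2,p_3,p_4),\]
whose arguments are operands. It has at most $\kappa$ operands. The \emph{mandatory gates} are
\[\Move_s(\adr,(s,\adr))\ \ (s\in S),\qquad\Link(\adr,\prog,(\prt_g)_{g\in B}),\qquad\Tile(\side_1,\dots,\side_4).\]

A \emph{program} consists of a \emph{letter} in $\mathcal A$ and a partial map from the set of \emph{positions} $\{1,\dots,N\}$ to the set of gates, whose image contains the mandatory gates. There are finitely many programs. Let $D$ be the disjoint union of $\Sigma^{m'}$ and the set of programs.

So far gates are only symbols. They receive their meaning in~\S\ref{ss:meaning}, after everything on which that meaning depends has been defined.

\subsection{Wires}
We introduce the following \emph{wires}, each with a connected \emph{support} in $Z$.
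\begin{itemize}
\item For every register $r$ and $e\in\{0,1\}$ there is a wire $(r,e)$. Its support is $R_r$, with one exception: the wire $(\prog,0)$ has support $Z$.
\item For every position $j$, every $t\in\{1,\dots,\kappa+2\}$ and $e\in\{0,1\}$ there is a wire $(j,t,e)$. Its support is $R_j$.
\end{itemize}
The wires $(r,0)$ and $(r,1)$ will carry the two halves of a simulated register. The wires $(j,t,e)$ with $t\le\kappa$ will carry copies of the operands of the gate in position $j$. The four wires with $t>\kappa$ will carry the inner colours in~\eqref{eq:block}.

Fix $u\in\Sigma^m$. To every pair $(w,g)$ such that $(u,g)$ lies in the support of the wire $w$, we assign a register $[w,g]_u$. We set $[(\prog,0),g]_u=\prt_g$, and give all other pairs distinct unnamed registers. This is possible: by~\eqref{eq:load}, the number of registers needed, including the named ones, is at most
\[\#B+6+(2\kappa+6)\epsilon N\le N.\]

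For a $G$-set $Y'$ and $y\in Y'$, consider the equivariant map
\[\pi_y\colon\Delta_m\to\Sigma^m\otimes Y',\qquad(u,g)\mapsto(u,y\cdot g).\]
The \emph{wire $w$ of $y$} consists of the registers $[w,g]_u$ at the vertices $\pi_y(u,g)$, for $(u,g)$ in the support of $w$. Conversely, register $[w,g]_u$ at $(u,z)$ belongs to the wire $w$ of $z\cdot g^{-1}$, and to no other wire.

Given $u\in\Sigma^m$ and a family $P=(P_g)_{g\in B}$ of programs, let $F(u,P)$ be the set of the following gates.
\begin{enumerate}
\item[(F1)] The mandatory gates.
\item[(F2)] For every wire $w$, and all $g\in B$ and $s\in S$ such that both $(u,g)$ and $(u,g)\cdot s=(u',g')$ lie in the support of $w$, the gate
  \[\Eq\big([w,g]_u,\ (s,[w,g']_{u'})\big).\]
\item[(F3)] Whenever $P_g$ has in position $j$ a gate whose $t$-th operand is $(s,r)$, and $a(j,s,r)=(u,g)$, the two gates
  \[\Eq\big([(j,t,e),g]_u,\ [(r,e),s^{-1}g]_u\big),\qquad e=0,1.\]
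  These make sense because $(u,g)\in R_j$ and $(u,s^{-1}g)\in R_r$.
\item[(F4)] Whenever $P_g$ has a gate $\gamma$ in position $j$, and $a(j)=(u,g)$, the following \emph{copies} of $\gamma$. Write $q_{t,e}=[(j,t,e),g]_u$.
  \begin{itemize}
  \item If $\gamma$ is an $\Eq$ gate, the two gates $\Eq(q_{1,e},q_{2,e})$ for $e=0,1$.
  \item If $\gamma$ is a $\Move_s$ or $\Link$ gate, the gate with the same name and with operands $q_{1,0},q_{2,0},\dots$.
  \item If $\gamma$ is a $\Tile$ gate, the four $\Tile$ gates displayed in~\eqref{eq:block}, with $l_e,r_e,b_e,t_e,v_e,h_e$ replaced by $q_{1,e},q_{2,e},q_{3,e},q_{4,e},q_{\kappa+1,e},q_{\kappa+2,e}$.
  \end{itemize}
\end{enumerate}
Every pair $(j,g)$ counted in~\eqref{eq:load} contributes at most $2\kappa+4$ gates to (F3) and (F4). Therefore
\begin{equation}\label{eq:count}
  \#F(u,P)\le(\#S+2)+\#S\big(\#B+(2\kappa+6)\epsilon N\big)+(2\kappa+4)\epsilon N\le N.
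\end{equation}

\subsection{The rule}\label{ss:meaning}
Let $W\subseteq C^4$ be a Wang tileset. A \emph{value} is an element of $D\times C$. We call its components the \emph{control part} and the \emph{colour}.

A \emph{$W$-configuration} on a $G$-set $Y$ assigns a value to every register of every vertex, in such a way that the control part of $\prog$ is always a program. The \emph{letters} of the configuration are the letters of these programs; they form a colouring $Y\to\mathcal A$. At a vertex, a gate \emph{holds} under the following conditions on the values of its operands.
\begin{itemize}
\item $\Eq(p,q)$: the two values are equal.
\item $\Move_s(p,q)$: the control parts are words $v,v'\in\Sigma^{m'}$, and $v'=v\cdot s$.
\item $\Tile(p_1,\dots,p_4)$: the four colours form an element of $W$.
\item $\Link(p,q,(q_g))$: the control part of $p$ is a word $v\in\Sigma^{m'}$, and the control parts of $q$ and of the $q_g$ are programs $Q$ and $P_g$. Moreover, with $u=v|_m$, the set of gates of $Q$ is $F(u,(P_g)_{g\in B})$, and the letter of $Q$ is $\phi(u,a)$, where $a$ is the letter of $P_1$.
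\end{itemize}
Note that $\Link$ does not prescribe the positions of the gates in $Q$.

A position $j$ is \emph{faulty} at $y$ if the program of $y$ has in position $j$ a gate that does not hold at $y$. A configuration is \emph{valid} if it has no faulty position. Validity is a local rule. It is computable from $W$, because $N$, $D$ and $F$ are finite objects that do not depend on $W$.

\subsection{Desubstitution}
\begin{prop}\label{prop:down}
  Let $Y$ be tame, and let $x$ be a valid $W$-configuration on $Y$ with letters $c$. Then $Y\cong\Sigma^m\otimes Y'$ for a tame $G$-set $Y'$ that carries a valid $W^{(2)}$-configuration, whose letters $c'$ satisfy $c=\phi^mc'$.
\end{prop}
\begin{proof}
  By the mandatory $\Move$ gates, the control parts of $\adr$ form an equivariant map $\lambda\colon Y\to\Sigma^{m'}$. Proposition~\ref{prop:address} identifies $Y$ with $\Sigma^m\otimes Y'$, with $Y'$ tame. By the mandatory $\Link$ gate, the program at $(u,z)$ has set of gates $F(u,P)$, where $P_g$ is the control part of $\prt_g$ at $(u,z)$. All these gates hold.

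  Supports are connected, so by (F2) all the registers of the wire $w$ of $y\in Y'$ have the same value. Call it $w(y)$. If $(r,0)(y)=(d,c_0)$ and $(r,1)(y)=(d',c_1)$, give register $r$ of $y$ the value $(d,(c_0,c_1))\in D\times C^2$.

  Let $P'(y)$ be the control part of register $\prog$ of $y$. It is the control part of $\prt_g$ at $\pi_y(u,g)$, for every $(u,g)\in Z$. So $P'(y)$ is a program, and we have defined a $W^{(2)}$-configuration on $Y'$. Since $Z$ contains $\Sigma^m\times\{1\}$, the $\Link$ gate at $(u,y)$ gives $c(u,y)=\phi(u,c'(y))$.

  Let $\gamma$ be the gate in position $j$ of $P'(y)$, and let $(s,r)$ be its $t$-th operand. Write $a(j,s,r)=(u,g)$. The vertex $\pi_y(u,g)$ is also $\pi_{y\cdot s}(u,s^{-1}g)$, and the gates (F3) there give
  \[(j,t,e)(y)=(r,e)(y\cdot s)\qquad(e=0,1).\]
  The copies (F4) of $\gamma$ hold at $\pi_y(a(j))$. By these equalities, they imply that $\gamma$ holds at $y$; for a $\Tile$ gate this is the definition~\eqref{eq:block} of $W^{(2)}$. The new configuration is therefore valid.
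\end{proof}

\subsection{Substitution}
To construct a valid configuration, we start from an arbitrary configuration at a high level and make its faults rare. Below, a random configuration takes finitely many values. We say that it has \emph{fault rate at most $\rho$} if every given position at every given vertex is faulty with probability at most $\rho$.

\begin{prop}\label{prop:up}
  Let $Y=\Sigma^m\otimes Y'$, and let $\lambda\colon Y\to\Sigma^{m'}$ be equivariant with $\lambda(u,y)|_m=u$. Assume $W\neq\emptyset$. If $Y'$ has a random $W^{(2)}$-configuration with letters $c'$ and fault rate at most $\rho$, then $Y$ has a random $W$-configuration with letters $\phi^mc'$ and fault rate at most $4\epsilon\rho$.
\end{prop}
\begin{proof}
  Let $x'$ be the random configuration on $Y'$, with programs $P'(y)$. We first give values to the wires of each $y\in Y'$.
  \begin{itemize}
  \item If register $r$ of $y$ has value $(d,(c_0,c_1))$, then the wire $(r,e)$ has value $(d,c_e)$.
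  \item If the gate in position $j$ of $P'(y)$ has $t$-th operand $(s,r)$, then the wire $(j,t,e)$ has the value of the wire $(r,e)$ of $y\cdot s$.
  \item If that gate is a $\Tile$ gate and holds at $y$, then the four wires $(j,t,e)$ with $t>\kappa$ have colours satisfying~\eqref{eq:block}.
  \end{itemize}
  All remaining wires, and all control parts not yet specified, get a fixed default value. Every register of a wire receives the value of that wire.

  Next consider the named registers at $(u,z)\in Y$. Put $\lambda(u,z)$ in $\adr$, and a fixed tile of $W$ in $\side_1,\dots,\side_4$. Put $P_g=P'(z\cdot g^{-1})$ in the control part of $\prt_g$, for all $g\in B$. This agrees with the previous step when $(u,g)\in Z$.

  Finally, put in $\prog$ the following program. Its letter is $\phi(u,c'(z))$. Its gates are the elements of $F(u,(P_g)_{g\in B})$, of which there are at most $N$ by~\eqref{eq:count}. We list them in a fixed order and place the $i$-th one in position $\sigma(i)$. Here $\sigma$ is a uniformly random permutation of $\{1,\dots,N\}$, independent of $x'$ and common to all vertices. Everything not yet specified gets a default value.

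  By construction, the gates (F1), (F2) and (F3) hold everywhere. A gate of type (F4) at $(u,z)$ can fail only if it is a copy of a gate that fails in $x'$. More precisely, there must be a pair $(j,g)$ with $a(j)=(u,g)$ such that $j$ is faulty at $z\cdot g^{-1}$. By~\eqref{eq:load} there are at most $\epsilon N$ pairs with $a(j)=(u,g)$, and each produces at most four copies. The expected number of failing gates at $(u,z)$ is thus at most $4\epsilon N\rho$.

  The gates (F4) involve only registers of wires, so the set of failing gates does not depend on $\sigma$. Each failing gate lands in a given position with probability $1/N$. The fault rate is therefore at most $4\epsilon\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We take validity as the local rule, and the letter as the map to $\mathcal A$.

  Suppose that $Y$ has a valid $W$-configuration with letters $c$. Applying Proposition~\ref{prop:down} repeatedly shows that $c$ is substitutive. It also produces, for every $k$, a valid $W^{(2^k)}$-configuration on a non-empty set. The mandatory $\Tile$ gate holds in it, so $W^{(2^k)}\neq\emptyset$. Hence $W$ tiles the plane.

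  Conversely, suppose that $c$ is substitutive and that $W$ tiles the plane. Fix $k$, and write $Y=\Sigma^{mk+m'}\otimes Y_*$ and $c=\phi^{mk+m'}c_*$. For $0\le i\le k$ set
  \[Y_i=\Sigma^{m(k-i)+m'}\otimes Y_*,\qquad c_i=\phi^{m(k-i)+m'}c_*.\]
  For $i<k$ we have $Y_i=\Sigma^m\otimes Y_{i+1}$ and $c_i=\phi^mc_{i+1}$. The first $m'$ letters define an equivariant map $Y_i\to\Sigma^{m'}$.

  Start with any $W^{(2^k)}$-configuration on $Y_k$ with letters $c_k$, and apply Proposition~\ref{prop:up} $k$ times. We obtain a random $W$-configuration on $Y$ with letters $c$ and fault rate at most $(4\epsilon)^k$.

  Let $E\subseteq Y$ be finite. Since $4\epsilon<1$, we have $N\cdot\#E\cdot(4\epsilon)^k<1$ for large $k$. So some configuration with letters $c$ has no faulty position at any vertex of $E$. By compactness there is a valid configuration with letters $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
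  Let $\mathcal A$ have a single letter. By~\eqref{eq:orbit}, the constant colouring of $\Gamma_\xi$ is substitutive. So $\Gamma_\xi$ has a valid $W$-configuration if and only if $W$ tiles the plane, and this is undecidable~\cite{berger}.

  An orbit of a group containing $G$ is a disjoint union of $G$-orbits. The rule does not relate different $G$-orbits, and by~\S\ref{ss:rules} it can be expressed in the generators of the larger group. The same reduction therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Apply Theorem~\ref{thm:main} with a single tile on a single colour. If a tiling of $\Gamma_\xi$ factored through a finite quotient $Y$, then $Y$ would be tame and would carry a valid configuration. By Proposition~\ref{prop:down}, its cardinality would be divisible by $\#\Sigma^{mk}$ for all $k$, which is impossible.
\end{proof}

\section{Examples and complex dynamics}
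\subsection{Odometers}
Let $G=\Z^d$ act by addition on base-$b$ expansions, with $\Sigma=\{0,\dots,b-1\}^d$. Then $\mathcal X=\R^d$, and all Schreier graphs are $d$-dimensional grids. For $d\ge2$, Theorem~\ref{thm:B} says that substitutions on cubes generate sofic subshifts. For $d=1$, the action is bounded and every point of $\mathcal X$ is a cut point. Both theorems then fail: a tileset tiles the line if and only if it tiles it periodically.

\subsection{Rational maps}\label{ss:cx}
Let $f$ be a post-critically finite rational map of degree at least $2$. Its iterated monodromy group is finitely generated, contracting and self-replicating. Its limit orbispace is the Julia set of $f$, with the structure induced by the Thurston orbifold of $f$; see~\cite[\S\S5.5 and~6.4]{nekrashevych}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
  If the Julia set is the sphere, then the limit orbispace is a $2$-orbifold with cone points. So $\mathcal X$ is a surface, and has no local cut point.

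  If $f$ is hyperbolic, then the post-critical set lies in the Fatou set, so $\mathcal X$ is a covering of the Julia set. The Sierpi\'nski carpet has no local cut point, hence neither has $\mathcal X$.
\end{proof}

For example, the finite critical values of $f(z)=z^2-1/(16z^2)$ are $\pm i/2$. They map to $0$ and then to the superattracting fixed point $\infty$, and the Julia set is a carpet~\cite{dlu}. The domino problem is therefore undecidable on all Schreier graphs of this map. For the Basilica polynomial $z^2-1$ it is decidable~\cite{bartholdi:domino}.

\subsection{The remaining case}\label{ss:open}
Our rule simulates every edge of the graph at every scale. Near a local cut point, the wires of all scales would have to pass through a bounded number of edges, so the construction does not extend as it stands. The isthmus examples of~\cite{bartholdi:domino} show that the domino problem can be undecidable all the same. To complete the conjecture, one has to treat limit spaces in which highly connected pieces of all sizes are joined to one another at local cut points.

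\end{document}
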